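# Brunnian links of 3-balls from one covering space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kim, Nahm and Tatsuoka that $S^4$ contains infinitely many Brunnian links of $n$ three-balls for every $n\ge 2$. One component of each link, lifted to a universal cover, becomes a knotted 3-ball of Budney and Gabai. For $n\ge3$ we also give a second proof that uses only the fundamental group.

## 1. Introduction

Budney and Gabai [BG21] discovered that an unknotted 2-sphere in $S^4$ bounds infinitely many 3-balls, up to isotopy rel. boundary. Kim, Nahm and Tatsuoka [KNT26] then showed that 3-balls can also exhibit Brunnian linking. This note gives a short route from the first result to the second.

**Definition 1.1** (Brunnian links). Let $B=B_1\sqcup\dots\sqcup B_n$ be a fixed union of $n\ge2$ disjoint 3-balls in $S^4$, with boundary $K=K_1\sqcup\dots\sqcup K_n$. A *link of 3-balls* is a disjoint union $L=L_1\sqcup\dots\sqcup L_n$ of 3-balls in $S^4$ with $\partial L_i=K_i$. It is *Brunnian* if

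1. $L$ is not isotopic to $B$ rel. $K$, and
2. $L\setminus L_i$ is isotopic to $B\setminus B_i$ rel. $K\setminus K_i$ for every $i$.

**Theorem 1.2** ([KNT26]). *Let $n\ge2$. The Brunnian links of $n$ three-balls in $S^4$ fall into infinitely many isotopy classes rel. $K$.*

Theorem 4.1 proves this for all $n$ at once. Apart from textbook differential topology, its only input is the existence of Budney and Gabai's knotted balls, together with the fact that the diffeomorphisms producing them have simply connected support. Theorem 4.2 is an independent proof for $n\ge3$ that does not need even this input.

The idea is to implant a Budney–Gabai diffeomorphism, with alternating signs, along three circles in $S^4\setminus K$. If any one $K_i$ is forgotten, two of the circles become isotopic and cancel, and the third has no effect. If instead we pass to the universal cover of $S^4\setminus(K_2\cup\dots\cup K_n)$, two of the circles unwind into lines and have no effect, and the remaining one knots the first ball.

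**Remark 1.3** (Earlier proofs). The proof in [KNT26] reduces the case $n=2$ to Tatsuoka's theorem on splitting spheres [Tat25], which it reproves by an orientation-sensitive computation of the Budney–Gabai invariant $W_3$. It then inducts on $n$, using diagrams of branched covers. Niu [Niu26] proved the case $n=2$ independently, by computing a generalization of $W_3$. The argument here needs no splitting spheres, computations of $W_3$, diagrams, or induction on the number of components.

**Remark 1.4** (Sources of the ideas). The contrast between filling in a sphere and unwinding around it comes from [Tat25], where barbells are lifted to finite cyclic covers and pulled into 4-balls. Budney and Gabai had already noted that their balls become standard in finite covers [BG21, §1]. For $n=2$ our links are essentially those of [KNT26, Theorem 4.1], and Remark 4.4 there indicates an extension to larger $n$. Iterated commutators appear in [KNT26, Theorem 4.2] in the form of Bing doubling, and lifts of a single ball appear in [KNT26, Remark 4.3]. Our contribution is to use three circles for every $n$ and to detect the link directly in one universal cover.

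### 1.1. Organization

Section 2 states the result we quote and explains implantation along circles. Section 3 proves two lemmas about the universal cover. Section 4 constructs the links and tells them apart.

### 1.2. Conventions

Everything is smooth and oriented, and embeddings of codimension zero preserve orientation. We write $\approx$ for isotopy. A diffeomorphism is *supported in* $A$ if it is the identity outside $A$. We freely use isotopy extension, uniqueness of tubular neighborhoods, and the disk theorem [Hir76].

By the disk theorem, all choices of $B$ are ambiently isotopic, so we may make a convenient one. Let $B_1$ be a great 3-ball, and let $V\cong S^1\times B^3$ be the complement of an open tubular neighborhood of $K_1$. Let $D$ be a 4-ball containing $V\cup B_1$ in its interior; the complement of a small round ball will do. Place $B_2,\dots,B_n$ outside $D$.

## 2. Barbell diffeomorphisms

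### 2.1. Knotted 3-balls

The following is the main result of [BG21]. See §1 and §8 there, and [BG25, §3] for a second proof.

**Theorem 2.1** (Budney–Gabai). *There are diffeomorphisms $\delta_4,\delta_5,\dots$ of $S^4$, each supported in an embedded copy of $S^2\times D^2\,\natural\,S^2\times D^2$ in $\operatorname{int}V$, such that the balls $B_1,\delta_4(B_1),\delta_5(B_1),\dots$ are pairwise non-isotopic in $S^4$ rel. $K_1$.*

These are the *barbell diffeomorphisms* $\delta_k$. We will not need their definition. Call a diffeomorphism of $S^4$ *admissible* if it is supported in a compact simply connected 4-dimensional submanifold of $\operatorname{int}V$. The identity and all the $\delta_k^{\pm1}$ are admissible.

### 2.2. Implantation along a circle

**Definition 2.2** (Tubes). A *tube* is an embedding $f:V\to S^4$ that is isotopic to the inclusion. Its *core* is the loop $f|_{S^1\times0}$. For admissible $\phi$, let $\phi_f$ be the diffeomorphism of $S^4$ that equals $f\phi f^{-1}$ on $f(V)$ and the identity elsewhere.

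An isotopy of $f$ inside an open set $U$ induces an isotopy of $\phi_f$ supported in $U$.

**Lemma 2.3.** *Let $U\subset S^4$ be open. Every loop in $U$ is homotopic in $U$ to the core of a tube in $U$. Two tubes in $U$ whose cores are homotopic in $U$ are isotopic in $U$.*

*Proof.* In a 4-manifold, every loop is homotopic to an embedded one, and homotopic embedded loops are isotopic. So an isotopy of $S^4$ carries the core of $V$ to an embedded representative of the given loop. Shrinking the $B^3$ factor then gives a tube in $U$.

Let $f,f'$ be tubes in $U$ with homotopic cores. By uniqueness of tubular neighborhoods, $f$ is isotopic in $U$ to
$$f''(\theta,y)=f'(\theta,R_\theta y)$$
for some loop $R$ in $SO(3)$. The derivatives of $f'$ and $f''$ along the core are loops in the oriented frame bundle of $S^4$, which is homotopy equivalent to $SO(5)$. These loops are homotopic, since both embeddings are isotopic in $S^4$ to the inclusion. Their classes differ by the image of $[R]$ under the isomorphism $\pi_1SO(3)\to\pi_1SO(5)$. Hence $R$ is null-homotopic, and $f''$ is isotopic to $f'$ in $U$. ∎

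## 3. Barbells and the universal cover

Put
$$X=S^4\setminus K,\qquad Z=X\cup K_1=S^4\setminus(K_2\cup\dots\cup K_n).$$
Take a basepoint on $\partial D$. The group $\pi_1X$ is free on meridians $x_1,\dots,x_n$, where $x_1$ is represented in $D$ by the core of $V$ and the others are represented outside $\operatorname{int}D$. Passing from $X$ to $X\cup K_i$ kills $x_i$. In particular, $\pi_1Z$ is free on $x_2,\dots,x_n$.

Let $p:\widetilde Z\to Z$ be the universal cover. Fix a lift $\widetilde D$ of $D$, and let $\widetilde K_1\subset\widetilde D$ be the lift of $K_1$ that it contains. Every 3-ball $\Delta\subset Z$ bounded by $K_1$ has a unique lift $\widetilde\Delta$ bounded by $\widetilde K_1$. An isotopy of $\Delta$ in $Z$ rel. $K_1$ lifts to an isotopy of $\widetilde\Delta$ rel. $\widetilde K_1$.

**Lemma 3.1.** *Let $\phi$ be admissible, and let $f$ be a tube in $X$ whose core is nontrivial in $\pi_1Z$. For every 3-ball $\Delta\subset Z$ bounded by $K_1$,*
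$$\widetilde{\phi_f(\Delta)}\approx\widetilde\Delta\quad\text{in }\widetilde Z\text{ rel. }\widetilde K_1 .$$

*Proof.* The core of $f$ has infinite order in the free group $\pi_1Z$. So each component of $p^{-1}(f(\operatorname{int}V))$ is a copy of $\mathbb R\times\operatorname{int}B^3\cong\mathbb R^4$. These components miss $\widetilde K_1$.

Let $\phi$ be supported in the compact simply connected submanifold $N\subset\operatorname{int}V$. Then $p^{-1}(f(N))$ is a locally finite disjoint union of copies of $N$. The compact ball $\widetilde\Delta$ meets only finitely many of them, say $N_1,\dots,N_r$. Let $h_j$ be the lift of $\phi_f$ to $N_j$, extended by the identity. Then
$$\widetilde{\phi_f(\Delta)}=h_1\cdots h_r(\widetilde\Delta).$$

It therefore suffices to show that $h_j(\Delta')\approx\Delta'$ rel. $\widetilde K_1$ for every 3-ball $\Delta'\subset\widetilde Z$ bounded by $\widetilde K_1$. The compact set $N_j$ lies in one of the copies of $\mathbb R^4$ above. Choose a compactly supported isotopy $s_t$ of this $\mathbb R^4$, starting at the identity, that shrinks $N_j$ into a small ball disjoint from $\Delta'$. Then $s_th_js_t^{-1}(\Delta')$ is an isotopy rel. $\widetilde K_1$ from $h_j(\Delta')$ to $\Delta'$. ∎

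**Lemma 3.2.** *For every compact $C\subset\widetilde Z$, some neighborhood of $C\cup\widetilde D$ embeds in $S^4$ by a map that agrees with $p$ on $\widetilde D$.*

*Proof.* The spheres $K_2,\dots,K_n$ lie unknotted in disjoint 4-balls. Thus $Z$ is a connected sum of $n-1$ copies of $S^4\setminus S^2\cong S^1\times\mathbb R^3$. Lifting this decomposition exhibits $\widetilde Z$ as a connected sum of copies of $\mathbb R^4$ along a graph. The graph is a tree because $\widetilde Z$ is simply connected.

A neighborhood of the compact set $C\cup\widetilde D$ lies in the summands of a finite subtree. Since $\mathbb R^4\subset S^4$, it embeds in $S^4\#\cdots\#S^4\cong S^4$. By the disk theorem, we can compose with a diffeomorphism of $S^4$ so that the embedding agrees with $p$ on $\widetilde D$. ∎

## 4. Brunnian links of 3-balls

Let
$$u=[x_2,[x_3,\dots,[x_{n-1},x_n]\dots]],$$
with $u=x_2$ when $n=2$. This word becomes trivial when any one of $x_2,\dots,x_n$ is killed. It is nontrivial in $\pi_1Z$, because $x_j$ commutes with no nontrivial word in $x_{j+1},\dots,x_n$.

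By Lemma 2.3, there are tubes $f$ and $g$ in $X$ whose cores represent $x_1u$ and $u$, respectively. They need not be disjoint from each other or from $V$. For admissible $\phi$, define
$$\Phi=\phi_g\circ\phi_f^{-1}\circ\phi,\qquad L(\phi)=\Phi(B).$$
Since $\Phi$ fixes $K$, this is a link of 3-balls. Note that $L(\mathrm{id})=B$.

**Theorem 4.1.** *For every $n\ge2$, the links $L(\delta_k)$, $k\ge4$, are Brunnian and pairwise non-isotopic rel. $K$.*

*Proof.* Let $\phi$ be admissible. We first check condition (2) of Definition 1.1 for $L(\phi)$, using Lemma 2.3 in $X\cup K_i$.

- Let $i=1$. The cores of $f$ and $g$ are homotopic in $X\cup K_1$, so $\phi_f\approx\phi_g$ and hence $\Phi\approx\phi$ rel. $K\setminus K_1$. The map $\phi$ is supported in $D$, so it fixes $B\setminus B_1$.
- Let $i\ge2$. Then $u$ is trivial in $\pi_1(X\cup K_i)$. So in $X\cup K_i$, the tube $f$ is isotopic to the inclusion of $V$, and $g$ is isotopic to a tube $g'$ in a small ball disjoint from $B$. Hence $\Phi\approx\phi_{g'}$ rel. $K\setminus K_i$, and $\phi_{g'}$ fixes $B$.

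In both cases $\Phi(B\setminus B_i)\approx B\setminus B_i$ rel. $K\setminus K_i$, as required.

We now distinguish the links. The cores of $f$ and $g$ both represent $u\neq1$ in $\pi_1Z$. Applying Lemma 3.1 to $\phi_g$ and then to $\phi_f^{-1}=(\phi^{-1})_f$ gives
$$\widetilde{\Phi(B_1)}\approx\widetilde{\phi(B_1)}\quad\text{in }\widetilde Z\text{ rel. }\widetilde K_1.\tag{4.1}$$
The ball on the right lies in $\widetilde D$, since $\phi(B_1)\subset D$.

Suppose that $\psi$ is also admissible and that $L(\phi)\approx L(\psi)$ rel. $K$. During the isotopy the first component misses $K_2,\dots,K_n$, so it moves inside $Z$. Lifting its isotopy, and using (4.1) for both $\phi$ and $\psi$, we obtain
$$\widetilde{\phi(B_1)}\approx\widetilde{\psi(B_1)}\quad\text{in }\widetilde Z\text{ rel. }\widetilde K_1.$$
This isotopy takes place in a compact set, and it begins and ends in $\widetilde D$. Lemma 3.2 carries it to an isotopy
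$$\phi(B_1)\approx\psi(B_1)\quad\text{in }S^4\text{ rel. }K_1.$$
By Theorem 2.1, the links $B=L(\mathrm{id}),L(\delta_4),L(\delta_5),\dots$ are therefore pairwise non-isotopic rel. $K$. This also gives condition (1). ∎

This completes the proof of Theorem 1.2.

We end with the independent argument for $n\ge3$, which uses neither Theorem 2.1 nor the lemmas above. It is modeled on the classical action of motions of an unlink on a free group, due to Dahm and Goldsmith [Gol81].

Push the ball $D$ once around the loop $u$ in $Z$. By isotopy extension, this gives a compactly supported isotopy $h_t$ of $Z$ such that $h_0=\mathrm{id}$, the map $h=h_1$ is the identity on $D$, and the basepoint traces out $u$. Extend $h_t$ to $S^4$ by the identity.

**Theorem 4.2.** *For every $n\ge3$, the links $h^k(B)$, $k\ge1$, are Brunnian and pairwise non-isotopic rel. $K$.*

*Proof.* The isotopy $h_t$ fixes $K\setminus K_1$, which gives condition (2) for $i=1$. Let $i\ge2$. The space of embeddings of $D$ in $Z\cup K_i$ is homotopy equivalent to the oriented frame bundle, and $u$ is null-homotopic in $Z\cup K_i$. So the loop $h_t|_D$ is homotopic to a loop of rotations of $D$. By parametrized isotopy extension, $h$ is isotopic rel. $D\cup(K\setminus K_i)$ to a twist supported in a thin collar outside $\partial D$. This collar misses $B$, so condition (2) holds for $i$.

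A link of 3-balls $L$ defines a homomorphism $\theta_L$ from $\pi_1X$ to the free group on $x_1,\dots,x_n$: follow a loop, and write $x_i^{\pm1}$ at each signed crossing of $L_i$. An isotopy of $L$ rel. $K$ changes $\theta_L$ only by conjugation. Moreover, $\theta_B$ is an isomorphism and $\theta_{h^k(B)}=\theta_B\circ h_*^{-k}$. It thus suffices to show that $h_*^m$ is not inner for $m\ne0$.

The automorphism $h_*$ fixes $x_1$, because $h$ fixes $D$. It conjugates each of $x_2,\dots,x_n$ by $u^{\pm1}$, the track of the basepoint. Suppose that $h_*^m$ is conjugation by $c$. Only the identity commutes with both $x_2$ and $x_3$, so $c=u^{\pm m}$. Then $u^m$ commutes with $x_1$. As $u$ is a nontrivial word in $x_2,\dots,x_n$, this forces $m=0$. ∎

**Remark 4.3.** When $n=2$, the automorphism $h_*$ is inner, and this second argument gives nothing. That is the only case of Theorem 1.2 for which we need Theorem 2.1.
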